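\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\til}{\widetilde}
\newcommand{\BU}{\operatorname{BU}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\dw}{d_{weld}}
\newcommand{\dt}{d_{te}}

\begin{document}

\title[Surface bundles over tight trees]{A short proof of uniform
hyperbolicity for surface bundles over tight trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67 (Primary), 57K20}
\keywords{tight tree, curve complex, model geometry, flaring,
relative hyperbolicity}

\begin{abstract}
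Mj attached a model surface bundle to a thick tight tree in the curve complex
of a closed surface. He proved that its universal cover is uniformly hyperbolic
after tube-electrification, and uniformly hyperbolic relative to the Margulis
risers. We give a short proof of both statements, for all balanced trees.
Starting from the definition of the model, it uses no hyperbolic 3-manifolds
and no combination theorem. Flaring is obtained by counting crossings with
curves, and is turned into hyperbolicity by a Helly-type lemma for functions on
a hyperbolic space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tight trees were introduced by Mj \cite{Mj} in order to carry part of the model
geometry of doubly degenerate 3-manifolds \cite{Min,BCM} over to surface
bundles over graphs. Let $S$ be a closed orientable surface of genus at least
two. From an $L$-tight $R$-thick tree $T$ in the curve complex $\CC(S)$, he
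builds an $S$-bundle $M_T$ over a tree, with a metric $\dw$. Each vertex $v$ of
$T$ contributes a metric product $S^1\times T_v\subset M_T$, its Margulis
riser, where $T_v$ is a finite tree. Giving length zero to the circles of the
risers yields the tube-electrified pseudometric $\dt$. The main theorem of
\cite{Mj} is a hyperbolicity statement for these spaces with constants
independent of $L$. This uniformity is used in \cite{MjC} to cubulate certain
surface-by-free groups.

\subsection{Statement of results}
We give a new proof of that theorem \cite[Theorems 1.4, 3.36 and 5.1]{Mj}. As
in \cite{Mj}, the surface and the bound on the valence of $T$ are fixed, and
$L$ exceeds a constant coming from the bounded geodesic image theorem.

\begin{theorem}\label{main}
Given $R,D,k$, there exists $\delta$ such that for every $L$-tight $R$-thick
balanced tree $T$ with parameters $D,k$:
\begin{enumerate}
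\item $(\til{M_T},\dt)$ is $\delta$-hyperbolic;
\item $(\til{M_T},\dw)$ is strongly $\delta$-hyperbolic relative to the lifts
of the Margulis risers.
\end{enumerate}
\end{theorem}

Trees of non-separating curves are automatically balanced. Conclusion (2) means
that attaching a hyperbolic cone to every lifted riser gives a
$\delta$-hyperbolic space. Both conclusions are cases of Theorem~\ref{filling},
which allows the risers to be enlarged to any uniformly hyperbolic graphs.

Theorem~\ref{main} is a statement about the metrics constructed in
\cite[Section 3]{Mj}, and that construction, with its constants, is all we take
from \cite{Mj}. We neither use nor reprove the comparison of the model with
hyperbolic 3-manifolds, and we do not discuss the modified models of
\cite[Section 6]{Mj}.

\medskip
\noindent{\bf Earlier work:}
The proof in \cite{Mj} compares the bundle over each line of $T$ with a
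hyperbolic 3-manifold, extracts flaring from the converse of the
Bestvina--Feighn theorem \cite{BF}, and then applies a combination theorem over
the whole tree. An alternative to the first step, through thick Teichm\"uller
segments, is also indicated there. The electrified fibers are not properly
embedded, so the proofs of the combination theorems in \cite{Gau,MR,MS} have to
be adapted. Recently Dowdall, Durham, Leininger, Russell and Sisto \cite{DDLRS}
proved a general combination theorem for bundles without proper fibers. It
follows the ladder method of \cite{MS}, and requires a family of sections that
flare in the metric of the total space.

We use instead Gersten's cohomological description of hyperbolicity
\cite{Ger1}, extended to arbitrary graphs in \cite{MPSV}. This point of view
was used in \cite{Ger2,GH} to prove converses to combination theorems. Here it
gives the forward direction. It suits our problem because electrifying a line
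only means asking that a function be constant on it.

\medskip
\noindent{\bf Steps of the proof:}
\begin{enumerate}
\item We measure electric distance in a fiber by counting crossings with short
curves. These counts flare, by compactness and Klarreich's theorem. Deriving
flaring from a pair of transverse laminations is a familiar idea; see
\cite{Mos,Ham1}.
\item A Helly-type lemma finds one function close to each of a family of
pairwise close functions. With flaring, it shows that almost closed cochains
are almost exact over subtrees of bounded diameter. Averaging removes the bound
on the diameter and gives conclusion (1).
\item The same lemma, applied in the electrified space, gives conclusion (2).
\end{enumerate}

\noindent{\bf Outline of the paper:}
Section~\ref{sec-model} recalls the model and isolates three of its properties.
Section~\ref{sec-fibers} proves flaring. Section~\ref{sec-criteria} contains
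the hyperbolicity criterion and the Helly-type lemma, and
Section~\ref{sec-proof} proves Theorem~\ref{main}.

\section{Tight trees and their models}\label{sec-model}

\subsection{Curve complexes}
Let $W$ be $S$ or a connected essential subsurface other than an annulus or a
pair of pants. Its curve graph $\CC(W)$ is hyperbolic \cite{MM1}. A curve
{\bf misses} $W$ if it can be isotoped off $W$. For curves that do not miss
$W$, let $d_W$ denote the diameter of the union of their projections to
$\CC(W)$. We quote three results.

\begin{theorem}[{\cite[Theorem 3.1]{MM2}}]\label{bgi}
There is $M$ such that if $W\ne S$ and no vertex of a geodesic from $\alpha$ to
$\beta$ in $\CC(S)$ misses $W$, then $d_W(\alpha,\beta)\le M$.
\end{theorem}

\begin{theorem}[{\cite{Kla}; see also \cite{Ham2}}]\label{klar}
The Gromov boundary of $\CC(W)$ is in bijection with the set of minimal
geodesic laminations filling $W$. If curves $\alpha_t$ converge to the boundary
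point $\lambda$, then every Hausdorff accumulation point of their geodesic
representatives contains $\lambda$.
\end{theorem}

Such a lamination has no isolated leaf, each of its half-leaves is dense in it,
and its complement in $W$ consists of ideal polygons and one crown for each
boundary component \cite{CB}.

\begin{theorem}[{\cite[Lemma 4.4]{RS}}]\label{progress}
Sending a hyperbolic structure to a curve of bounded length maps every
$\epsilon$-thick geodesic segment of $\Teich(W)$ to a parametrized
quasigeodesic of $\CC(W)$. The constants depend only on $W$, $\epsilon$ and the
length bound.
\end{theorem}

\subsection{Tight trees}
In an {\bf $L$-tight tree} \cite[Definition 2.11]{Mj}, each vertex $v$ of a
simplicial tree $T$ carries a multicurve $i(v)$ and a distinguished component
$Y_v$ of $S\setminus i(v)$. If $u$ is adjacent to $v$, the curves of $i(u)$ are
vertices of $\CC(Y_v)$. Curves coming from different neighbors of $v$ are at
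distance at least $L$ in $\CC(Y_v)$.

We assume $L>2M+2$. This follows from \cite[Standing Assumption 2.13]{Mj} on
taking $M+1$ as the constant of the bounded geodesic image theorem. The next
statement is attributed to Bromberg in \cite{Mj}; we include a proof.

\begin{prop}\label{isom}
If $v_0,\dots,v_n$ is a geodesic in $T$ with $n\ge1$, and curves $z_0,z_n$ miss
$Y_{v_0},Y_{v_n}$ respectively, then $d_{\CC(S)}(z_0,z_n)=n$.
\end{prop}

\begin{proof}
Use geodesic representatives. For adjacent $u,v$, each component of
$S\setminus Y_u$ avoids $i(v)$ and contains a curve of $i(u)\subset Y_v$. So
$S\setminus Y_u\subset Y_v$, which settles $n=1$.

For $n\ge2$ put $Y=Y_{v_{n-1}}$ and pick $z_j\in i(v_j)$ for $0<j<n$. By
induction $z_0,\dots,z_{n-2}$ is a geodesic whose vertices are at positive
distance from all curves missing $Y$. Hence $d_Y(z_0,z_{n-2})\le M$. The curves
$z_{n-2},z_n$ lie in $Y$ and do not cross $i(v_{n-2}),i(v_n)$ respectively, so
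$d_Y(z_0,z_n)\ge L-2-M>M$. A geodesic from $z_0$ to $z_n$ therefore contains a
curve missing $Y$, and by induction its length is $(n-1)+1$.
\end{proof}

\subsection{The model}
We recall the construction in \cite[Definitions 3.18, 3.22 and 3.33]{Mj}. The
base $\BU(T)$ is a union of finite trees $T_v$, where $T_v$ and $T_w$ share one
point if $v,w$ are adjacent. As in \cite[Remark 4.7]{Mj}, we take it to be
simplicial. For each component $W$ of $S\setminus i(v)$ there is a bi-Lipschitz
embedding of $T_v$ in the thick part of $\Teich(W)$, with quasiconvex image.
The block over $T_v$ is formed from the universal curves over these images by
cutting off the cusps along horocycles of fixed length, and gluing the
resulting boundaries to the {\bf Margulis riser} $i(v)\times T_v$. The riser
has the product metric. Adjacent blocks are glued, with bounded distortion,
along a common fiber, and distinct risers are uniformly separated. This gives
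$(M_T,\dw)$.

The hypotheses that $T$ is $R$-thick and balanced with parameters $D,k$ are
what allow this construction to be made with constants depending only on
$R,D,k$. They play no further role. We need only the following features of the
result.

\begin{defn}\label{model}
A {\bf $\kappa$-model} consists of a simplicial tree $B$; disjoint subtrees
$T_v$ covering its vertices, indexed by the vertices of the tree $T$ obtained
by collapsing them; multicurves $i(v)\subset S$ with no complementary pair of
pants; and a hyperbolic metric $\sigma_b$ on $S$ for each vertex $b$ of $B$. We
require:
\begin{enumerate}
\item[(M1)] Each $\sigma_b$ has injectivity radius at least $1/\kappa$. The
identity of $S$ is $\kappa$-bi-Lipschitz between the metrics of adjacent
vertices. For $b\in T_v$, the multicurve $i(v)$ is $\sigma_b$-geodesic, of
length at most $\kappa$.
\item[(M2)] For each component $W$ of $S\setminus i(v)$, sending $b$ to a
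$\sigma_b$-shortest vertex of $\CC(W)$ is a $\kappa$-quasi-isometric embedding
of $T_v$.
\item[(M3)] The map $i$ is a $\kappa$-quasi-isometric embedding of $T$ in
$\CC(S)$, and for $u\ne v$ no curve of $i(u)$ is isotopic to a curve of $i(v)$.
\end{enumerate}
A {\bf realization} is a length metric on $S\times B$ which, over each edge at
$b$, is $\kappa$-bi-Lipschitz to $(S,\sigma_b)\times[0,1]$. Its risers are the
sets $i(v)\times T_v$.
\end{defn}

Thicken each fiber shared by two blocks of $M_T$ to a product $S\times[0,1]$.
This makes the $T_v$ disjoint, and changes the spaces in Theorem~\ref{main} by
uniform quasi-isometries.

\begin{lemma}\label{ismodel}
The resulting space is a realization of a $\kappa$-model, with $\kappa$
depending only on $R,D,k$.
\end{lemma}

\begin{proof}
Thick parts of moduli spaces are compact. So each fiber over $T_v$ is uniformly
bi-Lipschitz to a uniformly thick closed hyperbolic surface in which $i(v)$ is
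geodesic. For the same reason, over each edge the bundle has a uniformly
bi-Lipschitz trivialization extending that of the riser. These trivializations
fit together because the base is a tree. This gives (M1) and the realization.
By quasiconvexity, Teichm\"uller geodesics between points of the image of $T_v$
are uniformly thick, so Theorem~\ref{progress} gives (M2).
Proposition~\ref{isom} gives (M3).
\end{proof}

From now on we work with a $\kappa$-model, and {\bf uniform} means depending
only on $S$ and $\kappa$. For a real function $f$ we write
$\Delta f(x,y)=|f(x)-f(y)|$. Inequalities between functions are pointwise.

\section{Geometry of the fibers}\label{sec-fibers}

\subsection{Walls}
Let $d_b$ be the distance on $\til S$ given by $\sigma_b$. A {\bf $v$-line} is
a lift to $\til S$ of a curve of $i(v)$. For $b\in T_v$, distinct $v$-lines are
uniformly separated in $d_b$, by the collar lemma.

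Fix a hyperbolic metric $\sigma$ on $S$. By Mumford compactness, each
$\sigma_b$ is carried by some homeomorphism to a metric uniformly bi-Lipschitz
to $\sigma$. If $b\in T_v$, this homeomorphism carries $i(v)$ to one of
finitely many isotopy classes. We can therefore choose a set $\mu_b$ of simple
closed $\sigma_b$-geodesics, of uniformly bounded total length, which avoids
$i(v)$ and fills each component of $S\setminus i(v)$. It cuts $S$ into convex
polygons and annuli around the curves of $i(v)$. Thus \emph{every complete
geodesic of $S$ other than the curves of $i(v)$ crosses $\mu_b$}. Here and
below, crossings are transverse.

The lifts of the curves of $\mu_b$ are called {\bf walls}. Co-orient each
curve, and regard the points of a wall as lying on its positive side. Define
\[
\rho_b(x,y)=\#\{\text{walls of }\mu_b\text{ having }x\text{ and }y
\text{ on different sides}\}.
\]
This is a $\pi_1(S)$-invariant pseudometric on $\til S$. If $b\in T_v$, each
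$v$-line has $\rho_b$-diameter zero. A $d_b$-ball of bounded radius meets
boundedly many walls, so $\rho_b$ is at most a uniform multiple of $d_b+1$.

\begin{lemma}\label{walls}
Given $\Lambda$, there is $C=C(S,\kappa,\Lambda)$ such that the following holds
for every hyperbolic metric $\tau$ that is $\Lambda$-bi-Lipschitz to
$\sigma_b$.
\begin{enumerate}
\item Straightening the walls to $\tau$-geodesics changes $\rho_b$ by at
most $C$.
\item If $p$ is within $\Lambda$ of the $\tau$-geodesic $[x,y]$, then
$\rho_b(x,p)+\rho_b(p,y)\le\rho_b(x,y)+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Morse lemma each wall moves a bounded distance. So a point changes sides
only for the boundedly many walls passing near it, which proves (1). For (2) we
may now use $\tau$-geodesic walls. Then $\rho_b(x,p)+\rho_b(p,y)-\rho_b(x,y)$
is twice the number of walls separating $p$ from both $x$ and $y$. Such a wall
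separates $p$ from $[x,y]$, so it passes within $\Lambda$ of $p$.
\end{proof}

For an edge $e=bb'$ of $B$, put $\rho_e=\rho_b+\rho_{b'}+1$.

\begin{lemma}\label{electric}
Let $e=bb'$, and let $g:\til S\to\R$ satisfy $\Delta g\le d_b+1$. If
$e\subset T_v$, assume also that $g$ is constant on each $v$-line. Then
$\Delta g$ is at most a uniform multiple of $\rho_e$.
\end{lemma}

\begin{proof}
Suppose $e\subset T_v$. The polygons and annuli of $S\setminus\mu_b$ have
bounded perimeter, and the cores of the annuli have length at least $1/\kappa$.
So each complementary region of the walls lies within a uniform distance of a
point or of a $v$-line, and $g$ varies by a uniformly bounded amount on its
closure. The geodesic $[x,y]$ is a concatenation of at most $\rho_b(x,y)+1$
segments, each in the closure of one region. The bound follows.

If $e$ lies in no $T_v$, then $\mu_b\cup\mu_{b'}$ fills $S$, by (M3).
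Straightened in $\sigma_b$, it cuts $S$ into polygons of bounded perimeter. The
same argument applies, by Lemma~\ref{walls}(1).
\end{proof}

\subsection{Flaring}

\begin{prop}\label{flare}
There is a uniform $K_0$ such that for every geodesic $b_0,\dots,b_n$ in $B$,
\[
\sum_{t=0}^n\rho_{b_t}\le K_0\,(\rho_{b_0}+\rho_{b_n}+n+1).
\]
\end{prop}

\begin{proof}
Consider a geodesic segment $(b_t)_{t\in I}$ in any $\kappa$-model, where $I$
is an interval of integers containing $0$. Apply a homeomorphism of $S$ to make
$\sigma_{b_0}$ uniformly bi-Lipschitz to $\sigma$. Write $\mu_t=\mu_{b_t}$, and
$c_t=i(v)$ if $b_t\in T_v$. Straighten all these curves in $\sigma$, and let
$\varrho_t$ be the resulting wall pseudometric of $\mu_t$. Let $\partial I$ be
the set of extreme elements of $I$. We claim that for some uniform $m$,
\begin{equation}\label{local}
\varrho_0\le\frac12\max_{t\in I,\ |t|\le m}\varrho_t
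+m\sum_{t\in\partial I,\ |t|\le m}\varrho_t+m .
\end{equation}

\smallskip
\noindent{\bf Step 1: Passing to a limit.}
Suppose the claim fails, and choose a counterexample for each $m$. For fixed
$t$, the curves of $c_t$ and $\mu_t$ have bounded $\sigma$-length, so there are
finitely many possibilities for them. A diagonal subsequence therefore
stabilizes to a sequence $(c_t,\mu_t)_{t\in I}$, where $I$ may now be infinite.
Every finite piece of it comes from a $\kappa$-model, so (M2) and (M3) apply to
it. In (M2) we may use the curves of $\mu_t$ in $W$, as they have bounded
intersection with a shortest one. Inequality \eqref{local} depends only on the
data for $|t|\le m+1$ and becomes weaker as $m$ grows. So we reach a
contradiction if we prove it for the limit sequence and a single $m$.

Define $c^+$ and $\lambda^+$ as follows, using Theorem~\ref{klar}.
\begin{enumerate}
\item[(a)] If $I$ has a largest element $q$, let $c^+=c_q$ and
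$\lambda^+=\mu_q$.
\item[(b)] If $I$ is unbounded above and $c_t$ is eventually constant, let
$c^+$ be its final value. For each component $W$ of $S\setminus c^+$, the
$\mu_t$ give a quasigeodesic ray in $\CC(W)$. Let $\lambda^+$ be the union of
the limiting laminations.
\item[(c)] Otherwise the successive values of $c_t$, $t\ge0$, form a
quasigeodesic ray in $\CC(S)$. Let $\lambda^+$ be its limit, which is also the
limit of the $\mu_t$, and let $c^+=\emptyset$.
\end{enumerate}
Define $c^-$ and $\lambda^-$ likewise at the other end of $I$. By (M3), if
$c^+$ and $c^-$ share a curve then $c_t$ is constant on $I$.

\smallskip
\noindent{\bf Step 2: A complete geodesic $\ell$ crossing neither $\lambda^+$
nor $\lambda^-$ is a curve of $c_0$.}
In case (a), $\ell$ is a curve of $c^+$. In cases (b) and (c), $\ell$ is a leaf
of $\lambda^+$, or lies in an ideal polygon, or lies in two crowns glued along
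a curve of $c^+$. So each end of $\ell$ accumulates exactly on one component of
$\lambda^+$ or of $c^+$, and if both ends accumulate on $c^+$ then $\ell$ is a
curve of $c^+$. The same holds for $\lambda^-$ and $c^-$.

If $\ell$ is closed, it follows that $\ell$ belongs to both $c^+$ and $c^-$,
hence to $c_0$. If not, case (a) occurs at neither end of $I$, and some end of
$\ell$ accumulates on a common component $\lambda$ of $\lambda^+$ and
$\lambda^-$. Let $W$ be the surface that $\lambda$ fills. Either $W=S$ and both
ends of $I$ are in case (c), or $\partial W\subset c^+\cap c^-$ and $c_t$ is
constant. Either way, a bi-infinite quasigeodesic of $\CC(W)$ has both
endpoints equal to $\lambda$, which is impossible.

\smallskip
\noindent{\bf Step 3: Counting.}
Let $U$ be the compact set of unit tangent vectors based on $\mu_0$. None is
tangent to $c_0$. Crossing is an open condition, so by Step 2 there is $N$ such
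that for every $\xi\in U$, the open geodesic segment $J_\xi$ of length $2N$
centered at $\xi$ crosses $\lambda^+$ or $\lambda^-$. Let $Q$ bound the number
of walls of $\mu_0$ meeting a ball of radius $2N$.

If $J_\xi$ crosses $\lambda^\pm$ in case (b) or (c), it does so infinitely
often, as no leaf is isolated. By Theorem~\ref{klar}, $J_{\xi'}$ then crosses
$\mu_{\pm t}$ at least $4Q$ times, for all $\xi'$ near $\xi$ and all large $t$.
By compactness of $U$ there is $m\ge2Q$, with $\partial I\subset[-m,m]$, such
that every lift of every $J_\xi$ crosses either a wall of $\mu_t$ for some
$t\in\partial I$, or $4Q$ walls of $\mu_t$ for some $t\in I\cap\{\pm m\}$.

Given $x,y\in\til S$, take a maximal disjoint family of such lifts inside
$[x,y]$, and let $j$ be its size. Every point of $[x,y]$ on a wall of $\mu_0$
is within $2N$ of $x$, of $y$, or of one of the $j$ centers. Also, $[x,y]$
crosses each wall at most once. Hence
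\[
\varrho_0(x,y)\le Q(j+2),\qquad
j\le\sum_{t\in\partial I}\varrho_t(x,y)
+\frac1{4Q}\sum_{t\in I\cap\{\pm m\}}\varrho_t(x,y).
\]
This gives \eqref{local} and proves the claim.

\smallskip
\noindent{\bf Step 4: Summing.}
By Lemma~\ref{walls}(1), inequality \eqref{local} holds for the $\rho_{b_t}$ if
its last term is replaced by a uniform constant $C$. Return to
$b_0,\dots,b_n$ and evaluate everything at a fixed pair of points. Put
$E=\rho_{b_0}+\rho_{b_n}$ and $a_t=\rho_{b_t}-2C$. Taking $b_t$ as the origin,
we get
\[
a_t\le\tfrac12\max_{|s-t|\le m}a_s+mE,
\]
and the term $mE$ can be omitted if $\min(t,n-t)>m$. So $\max_t a_t\le2mE$, and
by induction $a_t\le2^{1-j}mE$ whenever $\min(t,n-t)>jm$. Now sum over $t$.
\end{proof}

\section{Effective criteria for hyperbolicity}\label{sec-criteria}

The usual definitions of $\delta$-hyperbolicity agree up to a controlled change
of $\delta$ \cite[Chapter III.H]{BH}. We take $\delta$ so that geodesic
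triangles are $\delta$-thin and Gromov products satisfy
$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$. Graphs are connected, have edges of
length one, and need not be locally finite.

\subsection{Cochains}
A {\bf cochain} $\theta$ on a graph is an antisymmetric real function on
oriented edges, and $\theta(c)$ is its sum along an edge path $c$ of length
$|c|$. A function $f$ on the vertices has {\bf coboundary}
$\nabla f(x,y)=f(y)-f(x)$. We call $\theta$ {\bf $r$-flat} if
$|\theta(c)|\le1$ for every loop $c$ with $|c|\le r$.

The next lemma is a quantitative form of the criterion of \cite{Ger1,MPSV}. We
prove it by testing against a form $f\,dg$, a standard device in the theory of
metric currents; compare \cite{Wen}.

\begin{lemma}\label{criterion}
Let $\Gamma$ be a graph.
\begin{enumerate}
\item Given $\delta$, there is $r$ such that if $\Gamma$ is
$\delta$-hyperbolic, then every $r$-flat $\theta$ satisfies
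$|\theta-\nabla f|\le1$ for some $f$.
\item Given $r,K$, there is $\delta$ such that if every $r$-flat $\theta$
satisfies $|\theta-\nabla f|\le K$ for some $f$, then $\Gamma$ is
$\delta$-hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For suitable $r$, every nontrivial loop has a non-geodesic subpath of
length at most $r/2$ \cite[III.H.1.13]{BH}. Replacing it by a geodesic shortens
the loop and changes the sum of $\theta$ by at most one. So
$|\theta(c)|\le|c|$ for all loops $c$. Let $f(x)$ be the infimum of
$\theta(c)+|c|$ over paths $c$ from a base vertex to $x$. Then $f$ is finite
and $\nabla f\le\theta+1$. Antisymmetry gives the other inequality.

(2) Fix $n$, and consider geodesic triangles of perimeter at most $n$ with
corners at vertices. Let $H$ be the largest distance from a vertex on one side
of such a triangle to the union of the other two. It suffices to show
$H\le30Kr^2$. Suppose $H>0$ is attained at $p\in[x,y]$ in the triangle $xyz$.

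Take $a\in[x,p]$ and $b\in[p,y]$ at distance $2H$ from $p$, stopping at $x$ or
$y$ if it is reached earlier. Join them to nearest points $a',b'$ on the other
two sides, so that $d(a',b')\le6H$. If $a',b'$ lie on one side, or if
$d(a',z)\le8H$, join them along $[x,z]\cup[z,y]$ by a path of length at most
$22H$. Otherwise take $q\in[a',z]$ with $d(a',q)=8H$, so that $d(p,q)\ge5H$.
The triangle $a'b'z$ has perimeter at most $n$ and $d(q,[a',b'])>H$, so $q$ is
within $H$ of some $q'\in[b',z]$. Join $a'$ to $b'$ through $q$ and $q'$, with
length at most $8H+H+15H$. In every case we get a loop $c\supset[a,b]$ with
$|c|\le30H$, whose part outside $[a,b]$ stays at distance at least $H$
from $p$.

Put $f=\max\{H-d(p,\cdot),0\}$, $g=d(a,\cdot)$ and
$\theta(u,w)=\frac12(f(u)+f(w))\,\nabla g(u,w)$. Adding a constant to $f$ does
not change sums over loops, so $\theta/r^2$ is $r$-flat. Hence
$H^2=|\theta(c)|\le Kr^2|c|\le30HKr^2$.
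\end{proof}

\subsection{A Helly-type lemma}
The following lemma takes the place of a combination theorem. Its proof cancels
the sides of a polygon against one another, in the spirit of the polygon
arguments of \cite{BF,Ols}.

\begin{lemma}\label{helly}
Let $F$ be a $\delta$-hyperbolic geodesic space and $C\ge0$. Let $u_j:F\to\R$
be functions and $\rho_j$ pseudometrics on $F$, indexed by any nonempty set.
Suppose that for all $j,j'$:
\begin{enumerate}
\item[(i)] $\rho_j(x,p)+\rho_j(p,y)\le\rho_j(x,y)+C$ whenever $p$ is within
$2\delta$ of a geodesic of $F$ from $x$ to $y$;
\item[(ii)] $\Delta(u_j-u_{j'})\le\rho_j+\rho_{j'}+C$.
\end{enumerate}
Then there is $u:F\to\R$ with $\Delta(u-u_j)\le\rho_j+5C$ for all $j$.
\end{lemma}

\begin{proof}
We first recall why, \emph{for a closed geodesic polygon with $n\ge3$ sides,
some point is within $2\delta$ of three consecutive sides}. Let $x_l$,
$l\in\Z/n$, be the corners, and put $a_l=(x_{l-1}|x_{l+1})_{x_l}$. If
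$d(x_l,x_{l+1})\le a_l+a_{l+1}+2\delta$ for some $l$, take a point of that side
within $a_l+\delta$ of $x_l$ and within $a_{l+1}+\delta$ of $x_{l+1}$. Suppose
there is no such $l$. The inequality $(x_0|x_{l+1})_{x_l}\le a_l+\delta$ holds
for $l=0$. If it holds for $l$, then
\[
(x_0|x_l)_{x_{l+1}}=d(x_l,x_{l+1})-(x_0|x_{l+1})_{x_l}>a_{l+1}+\delta,
\]
and the inequality for Gromov products at $x_{l+1}$ gives it for $l+1$. So the
display holds for all $l\ge0$. This is absurd for $l=n-1$, where its left side
is zero.

Now put $w_j(x,y)=u_j(y)-u_j(x)+\rho_j(x,y)$. By (ii),
\begin{equation}\label{cancel}
w_j(x,y)+w_{j'}(y,x)\ge-C.
\end{equation}
A chain is a finite sequence of points of $F$ in which each step $x\to y$
carries a label $j$. The step costs $w_j(x,y)+5C$. We show by induction on the
number $n$ of steps that closed chains have non-negative total cost. This is
clear for $n=1$, and follows from \eqref{cancel} for $n=2$. For $n\ge3$, take
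$p$ within $2\delta$ of the sides given by three consecutive steps
$x\to y\to y'\to x'$, with labels $\alpha,\beta,\gamma$. Split each of these
steps at $p$ using (i). Then apply \eqref{cancel} to $p\to y\to p$ and to
$p\to y'\to p$. We get
\[
w_\alpha(x,y)+w_\beta(y,y')+w_\gamma(y',x')\ge
w_\alpha(x,p)+w_\gamma(p,x')-5C.
\]
So replacing the three steps by the two steps $x\to p\to x'$ does not increase
the cost, and the induction is complete.

Let $u(x)$ be the infimum of the costs of chains from a base point to $x$. It
is finite, since one fixed step closes up all these chains. By definition
$u(y)\le u(x)+w_j(x,y)+5C$ for all $x,y,j$, which is the assertion.
\end{proof}

The corollary below is a dual form of a known fact: a hyperbolic space is
hyperbolic relative to a uniformly quasiconvex family with bounded coarse
intersections \cite{Bow}.

\begin{cor}\label{extend}
Given $\delta,H$, there is $K$ such that the following holds. Let $\Gamma$ be a
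$\delta$-hyperbolic graph, and let $Y_j$ be disjoint isometrically embedded
subgraphs whose $2\delta$-neighborhoods have pairwise intersections of diameter
at most $H$. If $|\nabla f|\le1$ on every $Y_j$, then there is $f'$, constant
on each $Y_j$, with $|\nabla f-\nabla f'|\le K$ on $\Gamma$.
\end{cor}

\begin{proof}
Extend $f|_{Y_j}$ to a $1$-Lipschitz function $u_j$ on $\Gamma$, and put
\[
\rho_j(x,y)=\min\{d(x,y),\ d(x,Y_j)+d(y,Y_j)\}.
\]
Let $p\in[x,y]$. The quadrilateral formed by $x$, $y$ and their nearest points
in $Y_j$ is $2\delta$-slim. So either $d(p,Y_j)\le2\delta$, or
$d(z,p)+d(p,Y_j)\le d(z,Y_j)+4\delta$ for some $z\in\{x,y\}$. This has two
consequences. First, $\rho_j(x,p)+\rho_j(p,y)\le\rho_j(x,y)+4\delta$. Second,
the part of $[x,y]$ outside the $2\delta$-neighborhood of $Y_j$ has length at
most $\rho_j(x,y)+8\delta$, so that
$d\le\rho_j+\rho_{j'}+16\delta+H$ for $j\ne j'$.

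Thus Lemma~\ref{helly} applies to the $u_j$ and the $2\rho_j$, with
$C=32\delta+2H$. The resulting $u$ has $|\nabla u|\le3+5C$, and $f-u$ varies by
at most $5C$ on each $Y_j$. Change $f-u$ by at most $5C$ at the vertices of
each $Y_j$ to make it constant there, and call the result $f'$.
\end{proof}

\section{Uniform hyperbolicity of the model}\label{sec-proof}

\subsection{Fillings}
Let $X$ be the graph with vertex set $\til S\times V(B)$ and the following
edges. A {\bf horizontal} edge joins $(x,b)$ to $(y,b)$ if $0<d_b(x,y)\le1$. A
{\bf vertical} edge joins $(x,b)$ to $(x,b')$ if $b,b'$ are adjacent. The
horizontal graph $F_b$ over $b$ has distance $\lceil d_b\rceil$, so it is
uniformly hyperbolic. For a $v$-line $A$ and $b\in T_v$, the subgraph spanned
by $A\times\{b\}$ is a {\bf slice}, and the subgraph spanned by
$A\times V(T_v)$ is a {\bf riser} of $X$. Distinct risers are disjoint.

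A {\bf $\delta_0$-filling} of $X$ is a graph obtained by gluing to $X$, along
each riser $\RR$, a $\delta_0$-hyperbolic graph $\RR^+$ that contains $\RR$ as
a subgraph.

\begin{theorem}\label{filling}
Given $S,\kappa,\delta_0$, there exists $\delta$ such that for every
$\kappa$-model, every $\delta_0$-filling of $X$ is $\delta$-hyperbolic.
\end{theorem}

Two fillings concern us. In $X_{te}$ we join any two vertices of the same slice
by an edge. Then $\RR^+$ is the product of a complete graph and a tree. It is
isometrically embedded in $X_{te}$, since a path from $(x,b)$ to $(y,b')$ needs
$d_B(b,b')$ vertical edges, and one other edge if $x\ne y$.

In $X_h$ we take $\RR^+$ to be the combinatorial horoball on $\RR$. It has
vertices $(z,t)$ for $z\in V(\RR)$ and integers $t\ge0$. Edges join $(z,t)$ to
$(z,t+1)$, and to $(z',t)$ when $0<d_\RR(z,z')\le2^t$. Such a graph is
hyperbolic with a universal constant \cite[Theorem 3.8]{GM}.

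\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{filling}]
Use the $\kappa$-model of Lemma~\ref{ismodel}. The vertices of $X_{te}$ lie
naturally in $(\til{M_T},\dt)$. Those of $X_h$ lie in the space obtained from
$(\til{M_T},\dw)$ by attaching hyperbolic cones to the lifted risers. (The cone
is the product with $[0,\infty)$, with lengths at height $t$ scaled by
$2^{-t}$.) Both inclusions are coarsely surjective and send adjacent vertices
to points at bounded distance.

Conversely, a sufficiently short $\dt$-path meets at most one lifted riser. A
short path in the coned space either lies in one cone or stays at bounded
height. In each case, vertices near its endpoints are at bounded distance in
the corresponding graph. All these bounds are uniform, so both inclusions are
uniform quasi-isometries of length spaces. Theorem~\ref{filling} now gives (1)
and (2).
\end{proof}

\subsection{Primitives constant on slices}
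The values of a cochain $\theta$ on the vertical edges over an oriented edge
$e=bb'$ form a function $g_e(x)=\theta((x,b),(x,b'))$ on $\til S$. A function
$h$ on the vertices of $X$ is a family of functions $h_b$ on $\til S$, and we
write $(\nabla h)_e=h_{b'}-h_b$.

\begin{lemma}\label{vertical}
There is a uniform $K_1$ with the following property. If $\theta$ vanishes on
horizontal edges and $\Delta g_e\le\rho_e$ for all $e$, then
$|\theta-\nabla h|\le K_1$ for some $h$ that is constant on each slice.
\end{lemma}

\begin{proof}
Put $K=2K_0$ and $m=\lceil2K+2\rceil$. The constants $C',C$ below depend on
$m$, and are therefore uniform.

\smallskip
\noindent{\bf Step 1: Small subtrees.}
Let $P\subset B$ be a subtree of diameter at most $2m$. Choose functions $G_b$,
$b\in P$, with $G_{b'}-G_b=g_e$ for each edge $e=bb'$ of $P$.
Proposition~\ref{flare} gives, for all $b,b'\in P$,
\[
\Delta(G_b-G_{b'})\le\sum_{e\subset[b,b']}\rho_e\le K\rho_b+K\rho_{b'}+C'.
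\]
Fix $a\in P$, and apply Lemma~\ref{helly} in the hyperbolic plane
$(\til S,d_a)$ to the $G_b$ and the $K\rho_b$. Hypothesis (i) holds by
Lemma~\ref{walls}(2). We obtain $u$ with $\Delta(G_b-u)\le K\rho_b+C$ for all
$b\in P$. McShane's formula
\[
h_b(x)=\inf_y\,\{(G_b-u)(y)+K\rho_b(x,y)\}
\]
then defines a function with $0\le G_b-u-h_b\le C$. Hence, on $P$,
\begin{equation}\label{piece}
\Delta h_b\le K\rho_b,\qquad|g_e-(\nabla h)_e|\le C.
\end{equation}

\smallskip
\noindent{\bf Step 2: Averaging.}
Root $B$, and let the level of an edge be its distance from the root. For
$j\in\Z/m$, deleting the edges of level congruent to $j$ leaves subtrees of
diameter at most $2m$. Applying Step 1 to each gives a function $h^j$ that
satisfies \eqref{piece} at all vertices and all undeleted edges. Put
$h=\frac1m\sum_jh^j$. For $e$ of level congruent to $j$, put
$g'_e=\frac1m(g_e-(\nabla h^j)_e)$. Then on all of $B$,
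\begin{equation}\label{halve}
\Delta h_b\le K\rho_b,\qquad|g_e-(\nabla h)_e-g'_e|\le C,\qquad
\Delta g'_e\le\tfrac{1+K}m\,\rho_e\le\tfrac12\rho_e .
\end{equation}

\smallskip
\noindent{\bf Step 3: Iteration.}
Fix $o\in\til S$. As $B$ is a tree, the numbers $g_e(o)$ form the coboundary of
a function on $B$. So we may assume $g_e(o)=0$. Subtract from each $h_b$ and
$g'_e$ its value at $o$; then \eqref{halve} holds with $2C$ in place of $C$.
Repeat the construction with $g'$ in place of $g$, and so on. All bounds are
halved at each stage. Since all the functions vanish at $o$, the remainders
tend to zero pointwise and the sum of the successive functions $h$ converges
pointwise. This sum, again called $h$, satisfies $\Delta h_b\le2K\rho_b$ and
$|g_e-(\nabla h)_e|\le4C$. The first inequality shows that $h$ is constant on
slices and that $\nabla h$ is uniformly bounded on horizontal edges.
\end{proof}

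\begin{prop}\label{slices}
There are uniform $r,K_2$ with the following property. If $\theta$ is an
$r$-flat cochain on $X$ vanishing on all risers, then
$|\theta-\nabla f|\le K_2$ for some $f$ that is constant on each slice.
\end{prop}

\begin{proof}
Take $r\ge\kappa+4$ large enough for Lemma~\ref{criterion}(1) to apply to every
$F_b$. It gives $f_b$ with $|\theta-\nabla f_b|\le1$ on $F_b$, and so
$|\nabla f_b|\le1$ on slices. The slices in $F_b$ come from uniformly separated
geodesics of the hyperbolic plane, so Corollary~\ref{extend} applies to them.
We may thus make $f_b$ constant on slices, keeping $\theta-\nabla f_b$
uniformly bounded.

Let $\theta'=\theta-\nabla f$, with vertical values $g_e$, where $e=bb'$. If
$d_b(x,y)\le1$, the vertical edges over $e$ at $x$ and $y$ lie on a loop of
length at most $r$ whose other edges are horizontal. Since $\theta'$ is
$r$-flat and uniformly bounded on horizontal edges, $\Delta g_e$ is at most a
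uniform multiple of $d_b+1$. If $e\subset T_v$, then on each $v$-line
$g_e=f_b-f_{b'}$ is constant. By Lemma~\ref{electric}, $\Delta g_e$ is at most
a uniform multiple of $\rho_e$. Apply Lemma~\ref{vertical}, after rescaling, to
the vertical part of $\theta'$, and add the resulting function to $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{filling}}
Let $Z$ be a $\delta_0$-filling, and let $r$ be as in
Proposition~\ref{slices}. Choose $r'\ge r$ so that Lemma~\ref{criterion}(1)
applies with $r'$ to $\delta_0$-hyperbolic graphs. The $\RR^+$ are disjoint, so
an $r'$-flat cochain on $Z$ can be written as $\nabla u+\beta+\theta$, where
$|\beta|\le1$ and $\theta$ vanishes on every $\RR^+$. Then $\theta/(r+1)$ is
$r$-flat. By Lemma~\ref{criterion}(2), it suffices to prove:
\begin{quote}
$(*)$ Every $r$-flat cochain $\theta$ on $Z$ that vanishes on all the $\RR^+$
is within a uniform distance of a coboundary.
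\end{quote}

\smallskip
\noindent{\bf Step 1: $X_{te}$ is uniformly hyperbolic.}
For $Z=X_{te}$, statement $(*)$ is Proposition~\ref{slices}, since both
$\theta$ and $\nabla f$ vanish on the added edges.

\smallskip
\noindent{\bf Step 2: Risers diverge in $X_{te}$.}
Let $\RR\ne\RR'$ be risers, with $\RR$ over $T_v$, and let $s\ge0$ be an
integer. Suppose that two vertices of $\RR$, over $b$ and $b'$, are each within
$s$ of $\RR'$ in $X_{te}$. We bound $n=d_B(b,b')$ in terms of $s$, $S$ and
$\kappa$. If $\RR'$ lies over $T_w\ne T_v$, then $b$ and $b'$ are within $s$ of
the point of $T_v$ nearest to $T_w$, so $n\le2s$.

We may therefore assume that $\RR,\RR'$ come from $v$-lines $A\ne A'$, and that
$n\ge10(s+1)$. Let $b_0,\dots,b_n$ be the geodesic from $b$ to $b'$, write
$\rho_t=\rho_{b_t}$, and fix $x\in A$ and $x'\in A'$. Apply
Lemma~\ref{vertical} to the cochain given by $g_e=\rho_t(x,\cdot)$ for
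$e=b_tb_{t+1}$ with $s\le t<n-s$, and by zero on all other edges. Its sum over
any loop $c$ of $X_{te}$ is at most $K_1|c|$ in absolute value. The two short
paths from $\RR$ to $\RR'$, together with geodesics in the two enlarged risers,
form a loop of length at most $2n+4s+2\le3n$. This loop passes over each of the
chosen edges exactly twice: once in $\RR$, and once in $\RR'$ in the opposite
direction. Hence
\[
\sum_{s\le t<n-s}\rho_t(x,x')\le3K_1n .
\]
Each of $[s,n/3]$ and $[2n/3,n-s)$ contains at least $n/5$ integers. So there
are $p,q$ with $q-p\ge n/3$ such that $\rho_p(x,x')$ and $\rho_q(x,x')$ are at
most $15K_1$.

Let $\alpha,\alpha'\in\pi_1(S)$ generate the stabilizers of $A,A'$, and put
$\gamma=\alpha^N\alpha'^N$. As $N\to\infty$, the axis of $\gamma$ converges to
a geodesic asymptotic to both $A$ and $A'$. Distinct $v$-lines are uniformly
separated, so for a fixed large $N$ the axis is not a $v$-line. This depends
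only on its endpoints. Hence for each $t$ the $\sigma_{b_t}$-axis of $\gamma$
crosses a wall of $\mu_{b_t}$, together with all its $\gamma$-translates. On
the other hand, $\rho_t$ is invariant and
$\rho_t(x,\alpha^Nx)=\rho_t(x',\alpha'^Nx')=0$, so
$\rho_t(x',\gamma x')\le2\rho_t(x,x')$. Therefore
\[
1\le\lim_{j\to\infty}\frac{\rho_t(x',\gamma^jx')}{j}\le2\rho_t(x,x').
\]
Apply Proposition~\ref{flare} to $b_p,\dots,b_q$ at the pair $(x',\gamma^jx')$,
divide by $j$, and let $j\to\infty$. This gives $n/3\le q-p\le60K_0K_1$, as
required.

\smallskip
\noindent{\bf Step 3: Arbitrary fillings.}
By Steps 1 and 2, Corollary~\ref{extend} applies with uniform constants to
$X_{te}$ and its enlarged risers. Let $Z$ be any $\delta_0$-filling and let
$\theta$ be as in $(*)$. Proposition~\ref{slices} gives $f$, constant on
slices, with $|\theta-\nabla f|\le K_2$ on $X$. In particular
$|\nabla f|\le K_2$ on the enlarged risers of $X_{te}$. By
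Corollary~\ref{extend} there is $f'$, constant on each riser, with
$\nabla f-\nabla f'$ uniformly bounded. Extend $f'$ to $Z$ by making it
constant on each $\RR^+$. Then $\theta-\nabla f'$ is uniformly bounded on $X$
and vanishes on every $\RR^+$. This proves $(*)$, and with it
Theorems~\ref{filling} and~\ref{main}. \qed

\end{document}
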